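\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\osc}{osc}
\allowdisplaybreaks

\begin{document}

\title[Non-heat conductive Navier--Stokes in the energy space]{Global well-posedness in the energy space and optimal decay rate for non-heat conductive compressible Navier--Stokes equations in 1D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 1D full compressible Navier--Stokes equations with constant viscosity $\mu$ and zero heat conductivity on a bounded interval. In the Lagrangian coordinate, we prove global existence, uniqueness, and continuous dependence for all initial data of finite mass and finite energy. The density and the pressure need only be integrable, and may even be measures. Uniqueness holds among all finite-energy solutions, and no energy inequality is assumed. Every solution with positive mass and energy converges to an equilibrium at the exponential rate
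$\min\{\gamma(\gamma-1)E_0/(\mu\ell_0),\,2\mu/(m_0\ell_0)\}$,
where $m_0$, $E_0$, and $\ell_0$ are the mass, the energy, and the length of the interval. This rate is optimal. The global well-posedness theorem of J.~Li (Nonlinearity, {\bf 33} (2020)) requires bounded density and $H^1$ velocity and pressure, and its bounds grow with time.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The compressible Navier--Stokes equations}
The density $\rho$, velocity $u$, and pressure $p$ of a viscous ideal gas which does not conduct heat satisfy, in one space dimension,
\begin{align}
\rho_t+(\rho u)_x&=0,\label{E1}\\
\rho(u_t+uu_x)-\mu u_{xx}+p_x&=0,\label{E2}\\
p_t+up_x+\gamma u_xp&=\mu(\gamma-1)(u_x)^2.\label{E3}
\end{align}
Here $\mu>0$ and $\gamma>1$ are constants, and \eqref{E3} is the temperature equation written for $p=R\rho\theta$.

For positive heat conductivity and density bounded above and below, the global theory goes back to Kazhikhov--Shelukhin \cite{KS}. Rough data were treated by Chen--Hoff--Trivisa \cite{CHT}, Jiang--Zlotnik \cite{JZ}, Chen--Ha--Hu--Nguyen \cite{CHHN}, and Zlotnik \cite{Z}, among others. See Li--Liang \cite{LL} for the large time behavior, and Li \cite{Li19} for strong solutions with vacuum.

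For barotropic flows, Tan--Wang--Zhang \cite{TWZ} recently obtained exponentially decaying weak solutions for bounded nonnegative density and $\sqrt{\rho_0}u_0\in L^2$, with uniqueness when $u_0\in H^1$. Li--Qu--Zhang \cite{LQZ} proved uniqueness for continuous density and $L^2$ momentum, and non-uniqueness below $L^2$. Point masses in a viscous gas have been studied as piston problems, see Shelukhin \cite{Sh} and Feireisl--M\'acha--Ne\v casov\'a--Tucsnak \cite{FMNT}.

For system \eqref{E1}--\eqref{E3}, Liu--Zeng \cite{LZ} studied small solutions, and Li--Xin \cite{LX} studied the Cauchy problem with far field vacuum. The work closest to ours is that of Li \cite{Li}. He proved global well-posedness on a bounded interval for
\begin{equation}\label{LiData}
0\le\rho_0\in L^\infty,\qquad u_0\in H_0^1,\qquad 0\le p_0\in H^1,
\end{equation}
with bounds that grow in time. (His statement reads $p_0\in L^\infty$, but its conclusion requires $p_0\in H^1$.) Bresch--Burtea--Gonin-Joubert--Lagouti\`ere \cite{BBGL} and Gonin-Joubert \cite{GJ} later treated solutions with $(\rho,\theta,u)\in L^\infty\times L^\infty\times H^1$, away from vacuum. We know of no earlier well-posedness result for this system with unbounded density, unbounded pressure, or $L^2$ velocity, and of no decay rate for large data.

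In this paper we replace \eqref{LiData} by the sole requirement that the mass and the energy be finite, and we find the optimal exponential rate of convergence to equilibrium.

\subsection{The Lagrangian coordinates and main results}
As in \cite{Li}, let $\eta(y,t)$, $y\in(0,L)$, be the flow map of $u$. Put $J=\eta_y$, $v=u\circ\eta$, and $\pi=p\circ\eta$. Then $J\,\rho\circ\eta=\varrho_0$ does not depend on $t$. With
\[
\beta:=\gamma-1,\qquad P:=J\pi,\qquad G:=\mu\frac{v_y}{J}-\pi,
\]
where $G$ is the effective viscous flux, the system becomes
\begin{equation}\label{SYS}
J_t=v_y,\qquad \varrho_0v_t=G_y,\qquad P_t=\beta Gv_y,\qquad JG=\mu v_y-P.
\end{equation}
The boundary and initial conditions are
\begin{equation}\label{IBC}
v(0,t)=v(L,t)=0,\qquad (J,\varrho_0v,P)|_{t=0}=(J_0,\varrho_0v_0,P_0).
\end{equation}
The setting of \cite{Li} is $J_0=1$, $P_0=\pi_0$. We allow a general $J_0$ in order to cover pressures which are measures.

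We write $\|\cdot\|_q$ for the norm of $L^q=L^q((0,L))$, $\int$ for $\int_0^Ldy$, and $Q_T=(0,L)\times(0,T)$. The inner product and norm of $L^2(\varrho_0)$ are $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_\varrho$.

\begin{definition}
The data $(\varrho_0,J_0,v_0,P_0)$ are \emph{admissible} if $\varrho_0$ is a finite nonnegative Borel measure on $(0,L)$, $v_0\in L^2(\varrho_0)$, $0\le J_0,P_0\in L^1$, $J_0+P_0>0$ a.e., and
\begin{itemize}
\item[(A)] for every $\varepsilon>0$, one can divide $(0,L)$ by finitely many points into open intervals $I$ with $\varrho_0(I)\le\varepsilon$ and $\int_IJ_0dy>0$.
\end{itemize}
\end{definition}

Condition (A) always holds if $J_0>0$ a.e. In particular, all data with
\begin{equation}\label{L1data}
J_0=1,\qquad 0\le\varrho_0,\pi_0\in L^1,\qquad\sqrt{\varrho_0}\,v_0\in L^2
\end{equation}
are admissible. The mass, length, energy, and equilibrium pressure are
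\[
m_0=\varrho_0((0,L)),\quad \ell_0=\int J_0,\quad E_0=\frac12\|v_0\|_\varrho^2+\frac1\beta\int P_0,\quad\bar\pi=\frac{\beta E_0}{\ell_0}.
\]
We say that a sequence of admissible data \emph{converges} to $(\varrho_0,J_0,v_0,P_0)$ if $(J_{0n},P_{0n})\to(J_0,P_0)$ in $L^1$, the measures $\varrho_{0n}$ and $v_{0n}\varrho_{0n}$ tend to $\varrho_0$ and $v_0\varrho_0$ weakly$^*$ in $C([0,L])^*$, and $\int v_{0n}^2d\varrho_{0n}\to\int v_0^2d\varrho_0$. This is implied by convergence in the norms of \eqref{L1data}.

\begin{definition}
$(J,v,P,G)$ is a \emph{finite-energy solution} of \eqref{SYS}--\eqref{IBC} on $(0,T)$ if
\[
v\in L^1(0,T;W_0^{1,1})\cap L^\infty(0,T;L^2(\varrho_0)),\qquad G,\ Gv_y\in L^1(Q_T),
\]
the identities
\[
J=J_0+\int_0^tv_yds,\qquad P=P_0+\beta\int_0^tGv_yds,\qquad JG=\mu v_y-P
\]
hold a.e., and $(v-v_0)\varrho_0=\partial_y\int_0^tGds$ in $\mathcal D'((0,L))$ for a.e.\ $t$.
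\end{definition}

Thus, besides bounded kinetic energy, we only ask that $v_y$, $G$, and $Gv_y$ be integrable. We shall see that $J>0$ and $P\ge0$ for $t>0$, so that $\pi=P/J$ is well defined.

Our first result is the following.

\begin{theorem}\label{thm1}
Let the initial data be admissible, for instance as in \eqref{L1data}.

{\rm(i)} Problem \eqref{SYS}--\eqref{IBC} has a global finite-energy solution. For every $T>0$, it is the only finite-energy solution on $(0,T)$.

{\rm(ii)} This solution satisfies
\begin{gather*}
J,P\in C([0,\infty);L^1),\qquad v\in C([0,\infty);L^2(\varrho_0))\cap L^2_{\rm loc}([0,\infty);W_0^{1,1}),\\
\frac12\|v(t)\|_\varrho^2+\frac1\beta\int P(t)=E_0\quad\text{for all }t\ge0,
\end{gather*}
and, for a.e.\ $t>0$,
\begin{equation}\label{SMOOTH}
\|\pi\|_\infty+\Big\|\frac{v_y}{J}\Big\|_\infty+\|v_t\|_\varrho\le C\Big(1+\frac1t\Big).
\end{equation}
Here $C$ depends only on $\gamma$, $\mu$, and an upper bound for $m_0$, $E_0$, $\ell_0$, $1/\ell_0$.

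{\rm(iii)} If a sequence of admissible data converges to the given data, then, for every $T$, the solutions satisfy $(J_n,P_n)\to(J,P)$ in $C([0,T];L^1)$ and $v_n\to v$ in $L^2(0,T;W_0^{1,1})$.
\end{theorem}

The second result describes the large time behavior.

\begin{theorem}\label{thm2}
Assume in addition that $m_0,E_0>0$, and set
\[
\sigma:=\min\Big\{\frac{\gamma\bar\pi}{\mu},\ \frac{2\mu}{m_0\ell_0}\Big\}.
\]

{\rm(i)} There are a positive function $J_\infty\in L^1$ and a constant $C$, depending only on $\gamma,\mu,m_0,\ell_0,E_0$, such that $J_0\le CJ$ for all times and, for a.e.\ $t\ge1$,
\[
\|v\|_\infty+\Big\|\frac{v_y}{J}\Big\|_\infty+\|\pi-\bar\pi\|_\infty+\Big\|\log\frac{J}{J_\infty}\Big\|_\infty\le Cte^{-\sigma t}.
\]

{\rm(ii)} The exponent is optimal. For any $m_0,\ell_0,E_0>0$ and $\sigma'>\sigma$, there are admissible data with these values for which $e^{\sigma't}(\|v\|_\infty+\|\pi-\bar\pi\|_\infty)\to\infty$ as $t\to\infty$.
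\end{theorem}

\begin{remark}
The solutions of \cite{Li} are finite-energy solutions, so both theorems apply to them. For general data, \eqref{SMOOTH} says that the pressure is bounded and the Eulerian velocity is Lipschitz at every positive time.
\end{remark}

\begin{remark}
Let $J_0=1$. Proposition \ref{PropRep} below gives $\sqrt JG\in L^2(Q_1)$, and also $P\ge c\pi_0$ and $\pi\ge c\pi_0/(1+t\pi_0)$ for $t\le1$. Hence the rate $1/t$ in \eqref{SMOOTH} is attained whenever $\pi_0$ is unbounded. If $\pi_0\log(1+\pi_0)\notin L^1$, then the viscous dissipation $\iint_{Q_1}v_y^2/J$ is infinite. This is why the two terms of $Gv_y$ are kept together in \eqref{SYS}.
\end{remark}

\begin{remark}
Let $\rho_0$ and $p_0$ be any finite nonnegative measures on $(0,\ell_0)$, and let $u_0\in L^2(\rho_0)$. Put $L=\ell_0+p_0((0,\ell_0))$, and let $\eta_0$ be the $1$-Lipschitz generalized inverse of $x\mapsto x+p_0((0,x))$. Choose $Y(x)\in\eta_0^{-1}(x)$ for each $x$, and set
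\[
J_0=\eta_0',\qquad P_0=1-J_0,\qquad\varrho_0=Y_\#\rho_0,\qquad v_0=u_0\circ\eta_0.
\]
Then $\eta_0$ pushes $J_0dy$, $P_0dy$, and $\varrho_0$ forward to $dx$, $p_0$, and $\rho_0$. These data are admissible: for (A), take the images under $Y$ of points which cut $(0,\ell_0)$ into open intervals of $\rho_0$-measure at most $\varepsilon$. The choice of $Y$ matters only at common atoms of $\rho_0$ and $p_0$. There it prescribes how much of the pressure lies on each side of the point mass.
\end{remark}

\begin{remark}
As in \cite{Li}, uniqueness refers to the Lagrangian formulation. We do not prove that every distributional solution of \eqref{E1}--\eqref{E3} comes from a Lagrangian one. Nor do we claim that the factor $t$ in Theorem \ref{thm2} is optimal.
\end{remark}

Several of our tools are known. The representation of $J$ through the time integral of the stress is due to Kazhikhov--Shelukhin \cite{KS}. The parabolic equation for $G$ and its $L^2$ estimate are the main tools of \cite{LX,Li}. Time weights were used by Hoff \cite{H}, and in one dimension with vacuum in \cite{TWZ}. We also use Kato's inequality \cite{K} and one of Harten's entropies \cite{Ha}.

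The main difficulty is uniqueness, since the bound $1/t$ in \eqref{SMOOTH} is not integrable. We first show that $G$ is nevertheless integrable in time along each particle path, uniformly in the path. We then compare two solutions through $\sqrt J$, $\sqrt P$, and $\sqrt JG$.

From now on $\mu=1$, which is achieved by replacing $t,v,\varrho_0$ with $t/\mu,\mu v,\varrho_0/\mu^2$. The letters $C$ and $c$ denote positive constants whose values may change.

\section{Estimates for arbitrary finite-energy solutions}\label{Sec2}

We begin with the space in which the flux lives. Let $\mathcal H$ be the set of $f\in L^1$ such that $f_y=b\varrho_0$ in distributions for some $b\in L^2(\varrho_0)$, and write $\nabla f:=b$. Such an $f$ has bounded variation, and $\osc_If\le\varrho_0(I)^{1/2}\|\nabla f\|_\varrho$ on each open interval $I$. Therefore
\begin{equation}\label{SOB}
\|f\|_\infty\le\sqrt{m_0}\,\|\nabla f\|_\varrho+\ell_0^{-1/2}\|\sqrt{J_0}f\|_2,
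\end{equation}
and $\mathcal H$ is a Hilbert space for the norm $(\|\nabla f\|_\varrho^2+\|\sqrt{J_0}f\|_2^2)^{1/2}$. By (A), for every $\varepsilon>0$,
\begin{equation}\label{SOBeps}
\|f\|_\infty^2\le2\varepsilon\|\nabla f\|_\varrho^2+C_\varepsilon\|\sqrt{J_0}f\|_2^2.
\end{equation}
By density of $C_c^\infty$ in $W_0^{1,1}$,
\begin{equation}\label{IBP}
\langle w,\nabla f\rangle=-\int w_yf,\qquad w\in W_0^{1,1},\ f\in\mathcal H.
\end{equation}

The chain rule in $BV$ \cite[Theorem 3.96]{AFP} shows that $\mathcal H$ is stable under products and $C^1$ functions. Also $|f|\in\mathcal H$ with $|\nabla|f||\le|\nabla f|$. If $\chi\in C^2$ is convex, $f,\phi\in\mathcal H$, and $\phi\ge0$, we have Kato's inequality
\begin{equation}\label{KATO}
\nabla f\,\nabla(\phi\chi'(f))\ge\nabla\chi(f)\,\nabla\phi\qquad\varrho_0\text{-a.e.}
\end{equation}
Indeed, off the atoms of $\varrho_0$, the difference of the two sides is $\phi\chi''(f)|\nabla f|^2$. At an atom, it is a positive multiple of
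\[
\phi_+\big(\chi'(f_+)[f]-[\chi(f)]\big)+\phi_-\big([\chi(f)]-\chi'(f_-)[f]\big)\ge0,
\]
where $\pm$ denote one-sided limits and $[\,\cdot\,]$ the jump.

In the rest of this section, $(J,v,P,G)$ is any finite-energy solution on $(0,T)$ with admissible data, and
\[
\Phi:=\int_0^tGds.
\]

\begin{proposition}\label{PropRep}
The function $\Phi$ is bounded, and $\Phi(t)\in\mathcal H$ for every $t\in[0,T]$. For a.e.\ $y$, one has $J>0$ and $P\ge0$ on $(0,T]$, and
\begin{align}
J(t)&=e^{\Phi(t)}J_0+\int_0^te^{\Phi(t)-\Phi(s)}P(s)ds,\label{REPJ}\\
P(t)&=e^{\beta\Phi(t)}P_0+\beta\int_0^te^{\beta(\Phi(t)-\Phi(s))}(JG^2)(s)ds.\label{REPP}
\end{align}
For $0\le s\le t\le T$, with $C$ depending only on $\gamma$ and $\|\Phi\|_{L^\infty(Q_T)}$,
\begin{equation}\label{MON}
\begin{gathered}
P(s)+\int_0^sJG^2d\tau\le CP(t),\qquad J(s)+tP_0\le CJ(t),\\
J(t)\le C\big(J(s)+(t-s)P(t)\big).
\end{gathered}
\end{equation}
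In particular, $JG^2$ and $PG$ belong to $L^1(Q_T)$.
\end{proposition}

\begin{proof}
We have $\Phi\in C([0,T];L^1)$, and $\nabla\Phi=v-v_0$ is bounded in $L^2(\varrho_0)$ for a.e.\ $t$. By weak compactness, $\Phi(t)\in\mathcal H$ with the same bound for every $t$. Thus the mean and the oscillation of $\Phi(t)$ are bounded.

For a.e.\ $y$, the functions $\Phi,J,P$ are absolutely continuous in $t$. Since $v_y=JG+P$,
\[
(e^{-\Phi}J)_t=e^{-\Phi}P,\qquad(e^{-\beta\Phi}P)_t=\beta e^{-\beta\Phi}JG^2.
\]
This gives \eqref{REPJ} and \eqref{REPP}. Because $J_0+P_0>0$, we have $J>0$ for small $t>0$. As long as $J>0$, the function $e^{-\beta\Phi}P$ is nondecreasing, so $P\ge0$ and $e^{-\Phi}J$ is nondecreasing. Hence $J$ stays positive. The inequalities \eqref{MON} follow from the same two identities. Finally, $P(T)\in L^1$ and $PG=Gv_y-JG^2$.
\end{proof}

For a function $f$ of time, extended by zero to $t<0$, write
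\[
f^h(t)=\frac1h\int_{t-h}^tf\,ds,\qquad D_hf(t)=\frac{f(t)-f(t-h)}{h}.
\]
We shall use dominated convergence in the following form: if $f_h\to f$ in measure, $|f_h|\le F_h$, and $F_h$ converges in $L^1$, then $f_h\to f$ in $L^1$.

The next proposition replaces the usual bound on $\int_0^T\|G\|_\infty dt$.

\begin{proposition}\label{PropPath}
For $0<\tau\le T$,
\[
\esssup_{0<y<L}\int_0^\tau|G(y,t)|dt\le\tau+C\|\sqrt JG\|_{L^2(Q_\tau)},
\]
where $C$ depends only on $\gamma$, $T$, and upper bounds for $m_0$, $1/\ell_0$, $\|\Phi\|_{L^\infty(Q_T)}$, and $\|P(T)\|_1$.
\end{proposition}

\begin{proof}
\emph{Step 1: a test function.} Fix $0\le\zeta\in L^\infty$ with $\int\zeta=1$. For $0<t\le T$, define $\phi(t)\in\mathcal H$ by
\begin{equation}\label{RES}
B_t(\phi,\psi):=\langle\nabla\phi,\nabla\psi\rangle+\frac1t\int J_0\phi\psi=\int\zeta\psi\qquad\text{for all }\psi\in\mathcal H.
\end{equation}
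The solution is the unique minimizer of $\frac12B_t(\psi,\psi)-\int\zeta\psi$. Replacing $\psi$ by $|\psi|$ does not increase this functional, so $\phi\ge0$. The same holds with any nonnegative integrable function in place of $\zeta$.

Put $r=m_0+T/\ell_0$. By \eqref{SOB}, $\|\phi\|_\infty^2\le rB_t(\phi,\phi)\le r\|\phi\|_\infty$. Hence
\begin{equation}\label{phi1}
0\le\phi\le r,\qquad\int J_0\phi^2\le rt.
\end{equation}
The map $t\mapsto\phi(t)\in\mathcal H$ is smooth, and $B_t(\phi_t,\psi)=t^{-2}\int J_0\phi\psi$. Since $B_t(r/t,\psi)=t^{-2}\int J_0r\psi$, the positivity property gives $0\le\phi_t\le r/t$. Taking $\psi=\phi_t$ and then $\psi=\phi$, we find
\[
\int J_0\phi_t^2\le\frac1{t^2}\int J_0\phi^2=B_t(\phi_t,\phi)=\frac d{dt}\int\zeta\phi.
\]
Therefore $\iint_{Q_T}J_0(\phi_t^2+\phi^2/t^2)\le2r$. For a.e.\ $y$, we also have $\int_0^Tt\phi_t^2dt\le r\int_0^T\phi_tdt\le r^2$. As $J\le C(J_0+tP(T))$, it follows that
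\begin{equation}\label{phi2}
\iint_{Q_T}\Big(J\phi_t^2+J_0\frac{\phi^2}{t^2}\Big)\le C,\qquad\int J\phi^2\le Ct.
\end{equation}

\emph{Step 2: Kato's inequality for $G$.} Let $\chi(s)=\sqrt{1+s^2}-1$, so that $0\le\chi(s)\le s\chi'(s)\le|s|$. For a.e.\ $t>h$ we have $G^h=D_h\Phi\in\mathcal H$ and $\nabla G^h=D_hv\in W_0^{1,1}$. Moreover,
\[
(D_hv)_y=D_h(JG+P)=J(t-h)\,\partial_tG^h+G\,(v_y)^h+\beta(Gv_y)^h.
\]
By \eqref{IBP}, \eqref{KATO}, and \eqref{RES},
\[
\int(D_hv)_y\,\phi\chi'(G^h)\le-\langle\nabla\chi(G^h),\nabla\phi\rangle=-\int\chi(G^h)\Big(\zeta-\frac{J_0\phi}{t}\Big).
\]
Multiply by a Lipschitz function $\theta(t)\in[0,1]$ with compact support in $(0,\tau)$, and integrate by parts in $t$. For small $h$ this gives
\begin{align*}
\iint\theta\chi(G^h)\Big(\zeta-\frac{J_0\phi}t\Big)\le{}&\iint J(t-h)\chi(G^h)(\theta\phi)_t+\iint\theta\phi\,v_y(t-h)\chi(G^h)\\
&-\iint\theta\phi\chi'(G^h)\big(G(v_y)^h+\beta(Gv_y)^h\big).
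\end{align*}

Put $F=JG^2+P|G|\in L^1(Q_T)$. By \eqref{MON}, $|v_y(s)||G(s')|\le C(F(s)+F(s'))$ for $s\le s'$. Hence all the integrands are bounded by a constant, depending on $\theta$ and $\zeta$, times
\[
|G|^h+(J|G|)^h+F+F(t-h)+F^h,
\]
which converges in $L^1(Q_T)$. We may therefore let $h\to0$. The last two integrands add up, in the limit, to
\[
-\theta\phi\,(JG+P)\big(\gamma G\chi'(G)-\chi(G)\big)\le\gamma rJG^2,
\]
since $P\ge0$. Consequently,
\[
\iint\theta\zeta\chi(G)\le\iint_{Q_\tau}\Big(J_0|G|\frac\phi t+J|G|\big(\phi_t+\phi\max\{\theta',0\}\big)+\gamma rJG^2\Big).
\]

\emph{Step 3: conclusion.} Let $\theta$ rise linearly from $0$ to $1$ on $(\delta,2\delta)$, stay equal to $1$ up to $\tau-2\delta$, and then decrease to $0$ at $\tau-\delta$. By \eqref{phi2}, $\iint J\phi^2\max\{\theta',0\}^2\le C$ uniformly in $\delta$. Use the Cauchy--Schwarz inequality, \eqref{phi2}, and $\|\sqrt JG\|_{L^2(Q_T)}\le C$, and let $\delta\to0$. We obtain
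\[
\iint_{Q_\tau}\zeta\chi(G)\le C\|\sqrt JG\|_{L^2(Q_\tau)}.
\]
Since $|G|\le1+\chi(G)$ and $\zeta$ is arbitrary, the proposition follows.
\end{proof}

\section{A priori estimates and decay: without vacuum}\label{Sec3}

We use the following existence result, which is Theorem 2.1 in the arXiv version of \cite{Li}.

\begin{proposition}[Li]\label{PropLi}
Let $\varrho_0,J_0,\pi_0\in H^1$ and $v_0\in H_0^1$, with $\inf\varrho_0>0$, $\inf J_0>0$, and $\pi_0\ge0$. Put $P_0=J_0\pi_0$. Then \eqref{SYS}--\eqref{IBC} has a global solution such that, for every $T$,
\begin{gather*}
0<J\in C([0,T];H^1),\qquad0\le\pi\in C([0,T];H^1),\\
v\in C([0,T];H_0^1)\cap L^2(0,T;H^2),\quad v_t\in L^2(Q_T),\quad\sqrt t\,v_t\in L^2(0,T;H^1).
\end{gather*}
\end{proposition}

We call these \emph{strong solutions}, and we consider only them in this section. They are finite-energy solutions, and they remain strong solutions after a shift of time. Set
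\[
a:=v_t=\nabla G,\qquad\omega:=\frac{v_y}J=G+\pi.
\]
From \eqref{SYS} one obtains
\begin{equation}\label{EQG}
JG_t=a_y-\gamma J\omega G,\qquad\pi_t=\omega(\beta G-\pi).
\end{equation}
Locally in $t>0$, we have $a\in L^2_tH_0^1$ and $\varrho_0a_t=G_{ty}\in L^2_tH^{-1}$. This justifies the energy identities below. In particular, squaring the first equation in \eqref{EQG} and using $\frac d{dt}\|a\|_\varrho^2=-2\int a_yG_t$ gives
\begin{equation}\label{EQa}
\frac d{dt}\|a\|_\varrho^2+\int\Big(JG_t^2+\frac{a_y^2}J\Big)=\gamma^2\int J\omega^2G^2.
\end{equation}

We first record the consequences of the conservation laws.

\begin{proposition}\label{PropBasic}
One has $\int J=\ell_0$ and $\frac12\|v\|_\varrho^2+\frac1\beta\int P=E_0$ for all $t$. Moreover,
\begin{equation}\label{Gmean}
\|G+\bar\pi\|_\infty\le\sqrt{m_0}\,\|a\|_\varrho+\frac\beta{2\ell_0}\|v\|_\varrho^2.
\end{equation}
For $s\le t$, with $b=2\sqrt{2m_0E_0}$,
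\begin{equation}\label{DRIFT}
-\max\{2,\beta\}\frac{E_0}{\ell_0}(t-s)-b\le\Phi(t)-\Phi(s)\le-\min\{2,\beta\}\frac{E_0}{\ell_0}(t-s)+b.
\end{equation}
\end{proposition}

\begin{proof}
The conservation laws follow from \eqref{SYS} and \eqref{IBP}. They give $\int J(G+\bar\pi)=\beta E_0-\int P=\frac\beta2\|v\|_\varrho^2$. Since $\osc G\le\sqrt{m_0}\|a\|_\varrho$, we get \eqref{Gmean}.

Let $\Psi=\Phi+\int_0^y\varrho_0v_0d\xi$. Then $\nabla\Psi=v$, so $\osc\Psi\le b/2$, and
\[
\frac d{dt}\int J\Psi=\int(v_y\Psi+JG)=-\|v\|_\varrho^2-\int P.
\]
The right side lies between $-\max\{2,\beta\}E_0$ and $-\min\{2,\beta\}E_0$. This proves \eqref{DRIFT}.
\end{proof}

The smoothing estimates involve only the conserved quantities.

\begin{proposition}\label{PropSmooth}
Let $m_0,E_0,\ell_0,1/\ell_0\le M$. With $C$ depending only on $\gamma,M,T$,
\begin{gather*}
\sup_{0<t\le T}\Big(\|\Phi\|_\infty+t\|G\|_\infty+t\|\pi\|_\infty+t\|a\|_\varrho\Big)\le C,\\
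\iint_{Q_T}J(G^2+t^2G_t^2)+\int_0^Tt\|G\|_\infty^2dt+\esssup_y\int_0^T|G|dt\le C.
\end{gather*}
In particular, \eqref{SMOOTH} holds for all $t>0$, with $C$ depending only on $\gamma,M$.
\end{proposition}

\begin{proof}
The bound on $\Phi$ follows from \eqref{DRIFT}. Put $D=\int JG^2$. Then \eqref{MON} gives $\int_0^TD\,dt\le C$, and Proposition \ref{PropPath} bounds $\int_0^T|G|dt$.

Multiply the first equation in \eqref{EQG} by $G$. Since $P\ge0$,
\[
\frac12D'+\|a\|_\varrho^2=-\Big(\gamma-\frac12\Big)\int(JG+P)G^2\le\gamma\|G\|_\infty D.
\]
By \eqref{Gmean}, $\|G\|_\infty\le C(1+\|a\|_\varrho)$. Hence
\[
(tD)'+t\|a\|_\varrho^2\le D+C(1+D)\,tD.
\]
Gronwall's inequality yields $tD\le C$ and $\int_0^Tt(\|a\|_\varrho^2+\|G\|_\infty^2)dt\le C$.

The second equation in \eqref{EQG} gives $\pi_t\le-\frac12\pi^2+CG^2$, so $(t^2\pi)_t\le2+Ct^2G^2$. Thus $t\pi\le2+C\int_0^tsG^2ds\le C$.

Finally, multiply \eqref{EQa} by $t^2$ and use the bounds on $t\pi$ and $tD$:
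\[
\frac d{dt}\big(t^2\|a\|_\varrho^2\big)+t^2\int JG_t^2\le2t\|a\|_\varrho^2+C\big(t\|G\|_\infty^2+D\big).
\]
The right side has a bounded integral over $(0,T)$, and $t\|a\|_\varrho\to0$ along a sequence $t\to0$. This gives the remaining estimates. To obtain \eqref{SMOOTH}, take $T=1$ and shift time.
\end{proof}

In the next two propositions $m_0,E_0>0$, and all constants depend only on $\gamma,m_0,\ell_0,E_0$. We write
\[
k=\gamma\bar\pi,\qquad\tilde G=G+\bar\pi,\qquad\tilde\pi=\pi-\bar\pi,\qquad\Lambda=\|\tilde G\|_\infty+\|\tilde\pi\|_\infty.
\]
Note that $\omega=\tilde G+\tilde\pi$. Since $\|w\|_\infty\le\frac12\|w_y\|_1$ for $w\in H_0^1$,
\begin{equation}\label{POIN}
\|w\|_\varrho^2\le\frac{m_0\ell_0}4\int\frac{w_y^2}J.
\end{equation}

\begin{proposition}\label{PropDecay1}
There is $\alpha>0$ such that $\Lambda(t)\le Ce^{-\alpha t}$ for $t\ge1$.
\end{proposition}

\begin{proof}
For $t\ge1$, the quantities $|G|$, $\pi$, and $\|a\|_\varrho$ are bounded, and so $\pi_t\ge\beta G^2-C\pi$. By \eqref{DRIFT}, there is a constant $t_1$ such that $\int_{t-t_1}^tGds\le-1$ for $t\ge t_1$. Then $\int_{t-t_1}^tG^2ds\ge1/t_1$, and hence
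\[
c\le\pi\le C\qquad\text{for }t\ge t_1+1.
\]
We work on this range of times.

The function $H(\pi)=\pi-\gamma\bar\pi^{1-1/\gamma}\pi^{1/\gamma}+\beta\bar\pi$ satisfies $H(\bar\pi)=H'(\bar\pi)=0$ and $H''>0$, so it is comparable to $\tilde\pi^2$. By \eqref{EQG}, $(J\pi^{1/\gamma})_t=\frac\beta\gamma J\pi^{1/\gamma-1}\omega^2$. With the conservation laws, this shows that $\mathcal K=\frac12\|v\|_\varrho^2+\frac1\beta\int JH(\pi)$ satisfies
\[
\mathcal K'=-\int J\Big(\frac{\bar\pi}\pi\Big)^{1-1/\gamma}\omega^2\le-c\int J\omega^2.
\]
By \eqref{EQa} and \eqref{POIN}, $\frac d{dt}\|a\|_\varrho^2\le-c\|a\|_\varrho^2+C\int J\omega^2$. Therefore, for a small constant $\varepsilon>0$,
\[
\frac d{dt}\big(\mathcal K+\varepsilon\|a\|_\varrho^2\big)\le-c\Big(\int J\omega^2+\|a\|_\varrho^2\Big)\le-c\big(\mathcal K+\varepsilon\|a\|_\varrho^2\big).
\]
In the last step we used \eqref{POIN} for $v$, the identity $\tilde\pi=\omega-\tilde G$, and \eqref{Gmean}. It follows from \eqref{Gmean} that $\|\tilde G\|_\infty\le Ce^{-ct}$.

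In particular, $G\le0$ after a fixed time, and from then on $\pi-\beta G\ge c$. The equation $\tilde\pi_t=-(\pi-\beta G)(\tilde\pi+\tilde G)$ now gives the exponential decay of $\|\tilde\pi\|_\infty$.
\end{proof}

A second Lyapunov functional gives the exact rate.

\begin{proposition}\label{PropDecay2}
With $\sigma=\min\{k,2/(m_0\ell_0)\}$, one has $\Lambda(t)\le Cte^{-\sigma t}$ for $t\ge1$.
\end{proposition}

\begin{proof}
Put $z=a+\sigma v$ and
\[
\mathcal L=\|z\|_\varrho^2+(k-\sigma)\int J\omega^2+\sigma^2\|v\|_\varrho^2.
\]
By \eqref{EQG}, $G_t=z_y/J+(k-\sigma)\omega-\gamma\omega\tilde G$. We also have
\begin{align*}
\frac12\frac d{dt}\|z\|_\varrho^2&=-\int z_yG_t+\sigma\|z\|_\varrho^2-\sigma^2\langle v,z\rangle,\\
\frac12\frac d{dt}\int J\omega^2&=\int\omega z_y-\sigma\int J\omega^2-\frac12\int J\omega^3,\\
\frac12\frac d{dt}\|v\|_\varrho^2&=\langle v,z\rangle-\sigma\|v\|_\varrho^2.
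\end{align*}
Combining these identities, we obtain
\[
\frac12\mathcal L'+\sigma\mathcal L=2\sigma\|z\|_\varrho^2-\int\frac{z_y^2}J+\gamma\int z_y\omega\tilde G-\frac{k-\sigma}2\int J\omega^3.
\]

Suppose that $\Lambda\le Ce^{-\alpha t}$ for some $\alpha>0$. Then the last two terms are at most $e^{-\alpha t}\int z_y^2/J+Ce^{-3\alpha t}$. By \eqref{POIN} and the choice of $\sigma$, $2\sigma\|z\|_\varrho^2\le\int z_y^2/J$. Hence
\[
\mathcal L'+2\sigma\mathcal L\le4\sigma e^{-\alpha t}\mathcal L+Ce^{-3\alpha t},
\]
and so
\[
\mathcal L(t)\le Ce^{-2\sigma t}\Big(1+\int_1^te^{(2\sigma-3\alpha)s}ds\Big).
\]
By \eqref{Gmean}, $\|\tilde G\|_\infty\le C\sqrt{\mathcal L}$. By \eqref{EQG},
\[
|\tilde\pi_t+k\tilde\pi|\le k\|\tilde G\|_\infty+Ce^{-2\alpha t}.
\]

Recall that $k\ge\sigma$. If $3\alpha>2\sigma$, these estimates give $\Lambda\le Cte^{-\sigma t}$. If $3\alpha\le2\sigma$, they give $\Lambda\le Ce^{-5\alpha t/4}$. Starting from Proposition \ref{PropDecay1}, we reach the first case in finitely many steps.
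\end{proof}

\section{Global well-posedness: in the presence of vacuum and concentrations}

We first pass to the limit in a sequence of strong solutions. The main point is to exclude an initial layer.

\begin{proposition}\label{PropComp}
Let the data of a sequence of strong solutions converge to admissible data. Then a subsequence converges, in the sense of Theorem \ref{thm1}\,{\rm(iii)} and with $G_n\to G$ a.e., to a global finite-energy solution having the properties in Theorem \ref{thm1}\,{\rm(ii)}.
\end{proposition}

\begin{proof}
By a diagonal argument it suffices to work on a fixed interval $(0,T)$. The constants of Proposition \ref{PropSmooth} and of \eqref{MON} do not depend on $n$.

\emph{Step 1: small times.} We claim that
\begin{equation}\label{LAYER}
\lim_{\delta\to0}\limsup_{n\to\infty}\Big(\sup_{t\le\delta}\|\Phi_n(t)\|_1+\iint_{Q_\delta}J_nG_n^2\Big)=0.
\end{equation}
First, $\int J_{0n}\Phi_n(t)^2\le t\iint_{Q_t}J_{0n}G_n^2\le Ct$. Fix $\varepsilon>0$. In each interval given by (A), choose a compact subinterval $K$ with $\int_KJ_0dy>0$, so that these subintervals cover $(0,L)$ up to a set of length $\varepsilon$. For large $n$ we have $\varrho_{0n}(K)\le2\varepsilon$ and $\int_KJ_{0n}dy\ge\frac12\int_KJ_0dy$. Therefore $|\Phi_n(t)|\le C\sqrt\varepsilon+C_\varepsilon\sqrt t$ on $K$. As $\Phi_n$ is bounded, the first term in \eqref{LAYER} tends to zero.

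Next, integrate \eqref{REPP} in $y$ at time $\delta$, and use the conservation of energy. With norms taken in $L^2(\varrho_{0n})$, for any $w\in C_c^\infty((0,L))$,
\begin{align*}
c\iint_{Q_\delta}J_nG_n^2&\le\int|\Phi_n(\delta)|P_{0n}+\frac12\big(\|v_{0n}\|^2-\|v_n(\delta)\|^2\big)\\
&\le\int|\Phi_n(\delta)|P_{0n}+\langle v_{0n},v_{0n}-v_n(\delta)\rangle\\
&\le\int|\Phi_n(\delta)|\big(P_{0n}+|w'|\big)+C\|v_{0n}-w\|.
\end{align*}
In the last step we used \eqref{IBP}. The functions $P_{0n}$ are equi-integrable, and $\|v_{0n}-w\|\to\|v_0-w\|_\varrho$, which can be made arbitrarily small. This proves \eqref{LAYER}.

\emph{Step 2: convergence of the flux.} For $\delta\le t\le T$, the functions $G_n(t)$ are uniformly bounded in $L^\infty$ and in $BV$. Put $w_n=J_{0n}+P_{0n}$. By \eqref{MON}, $w_n\le C_\delta J_n(t)$ for $t\ge\delta$. The bound on $\iint t^2J_n(\partial_tG_n)^2$ then gives, for all $\lambda>0$,
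\[
\int_\delta^{T-h}\|G_n(t+h)-G_n(t)\|_1dt\le C_\delta\big(h\lambda^{-1/2}+|\{w_n<\lambda\}|\big).
\]
The $w_n$ are positive and converge in $L^1$ to a positive function, so $\sup_n|\{w_n<\lambda\}|\to0$ as $\lambda\to0$. By the Kolmogorov--Riesz theorem, a subsequence satisfies $G_n\to G$ a.e.\ in $Q_T$. Fatou's lemma gives
\begin{equation}\label{FATOU}
\esssup_y\int_0^T(|G|+tG^2)dt+\iint_{Q_T}J_0G^2\le C.
\end{equation}
Put $\Phi=\int_0^tGds$. By \eqref{LAYER} and bounded convergence on $(\delta,T)$, $\Phi_n\to\Phi$ in $C([0,T];L^1)$.

\emph{Step 3: convergence of $J_n$ and $P_n$.} For a.e.\ $y$, regard \eqref{REPJ}--\eqref{REPP}, with the limit functions $G$ and $\Phi$, as a linear Volterra system for $(J,P)$. Substituting the first equation into the second produces a kernel controlled by $sG(s)^2$, which is integrable by \eqref{FATOU}. Picard iteration therefore gives a unique continuous solution. It is nonnegative and satisfies
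\[
P\le P^*:=C\Big(P_0+J_0\int_0^TG^2dt\Big)\in L^1,\qquad J\le C(J_0+tP^*).
\]
By \eqref{FATOU}, $JG^2$ and $PG$ are integrable on $Q_T$. Also $J_t=JG+P$ and $P_t=\beta G(JG+P)$.

Let $e_n(t)=\sup_{s\le t}\|P_n(s)-P(s)\|_1$. Subtract the formulas \eqref{REPJ} for $J_n$ and $J$, letting the differences of the coefficients act on $J_0$ and $P$. By dominated convergence,
\[
\|J_n(t)-J(t)\|_1\le Cte_n(t)+o(1)\qquad\text{as }n\to\infty,
\]
uniformly in $t$. Do the same with \eqref{REPP}, splitting the time integral at $\delta$. For fixed $\delta$, since $|G_n|\le C/\delta$ on $(\delta,T)$,
\[
e_n(t)\le o(1)+C\iint_{Q_\delta}(J_nG_n^2+JG^2)+C\int_0^ts\|G_n\|_\infty^2e_n(s)ds,
\]
with $C$ independent of $\delta$. Apply Gronwall's inequality, let $n\to\infty$, and then let $\delta\to0$. By \eqref{LAYER}, $(J_n,P_n)\to(J,P)$ in $C([0,T];L^1)$.

\emph{Step 4: the limit is a solution.} By Steps 1--3, $\sqrt{J_n}G_n\to\sqrt JG$ in $L^2(Q_T)$. Hence $\partial_yv_n=J_nG_n+P_n\to JG+P$ in $L^2(0,T;L^1)$. So $v_n$ converges in $L^2(0,T;W_0^{1,1})$ to some $v$ with $v_y=JG+P$.

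Along a subsequence, $v_n(t)\to v(t)$ uniformly in $y$ for a.e.\ $t$. At such times we can pass to the limit in $(v_n-v_{0n})\varrho_{0n}=\partial_y\Phi_n$, in the energy identity, and in the inequality
\[
\|v_n(t)-v_n(s)\|\le C\int_s^t(1+1/\tau)d\tau.
\]
The bounds on $G_n$ and the bound $P_n\le C(1+1/t)J_n$ also pass to the limit. Thus we have a finite-energy solution which satisfies \eqref{SMOOTH} and $v\in C((0,T];L^2(\varrho_0))$, and which conserves energy for all $t>0$.

As $t\to0$, we have $v(t)\rightharpoonup v_0$ in $L^2(\varrho_0)$, because $\Phi(t)\to0$ in $L^1$. The energy identity gives $\|v(t)\|_\varrho\to\|v_0\|_\varrho$. Hence $v$ is also continuous at $t=0$.
\end{proof}

We now compare an arbitrary solution with one of those just constructed.

\begin{proposition}\label{PropUniq}
Let $(J_i,v_i,P_i,G_i)$, $i=1,2$, be finite-energy solutions on $(0,T)$ with the same admissible data. If $tG_2\in L^\infty(Q_T)$, then they coincide.
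\end{proposition}

\begin{proof}
Here constants may depend on the two solutions, but not on $h$ or $\tau$. Write $\hat f=f_1-f_2$, and set
\[
g_i=\sqrt{J_i}\,G_i,\qquad\xi=\sqrt{J_1}-\sqrt{J_2},\qquad N=\sqrt{P_1(T)+P_2(T)}\in L^2.
\]
By Propositions \ref{PropRep} and \ref{PropPath},
\begin{equation}\label{U1}
P_i+\int_0^Tg_i^2dt\le CN^2,\qquad cJ_0\le J_i\le C(J_0+tN^2),
\end{equation}
and the quantity
\[
\kappa(\tau):=\max_{i=1,2}\esssup_y\int_0^\tau|G_i|dt
\]
is finite and tends to $0$ as $\tau\to0$.

\emph{Step 1: an energy inequality for the difference.} Extend $\hat v$ and $\hat\Phi$ by zero to $t<0$. Since $\nabla\hat\Phi=\hat v$, \eqref{IBP} gives, for a.e.\ $t$,
\[
\frac12D_h\|\hat v\|_\varrho^2\le\langle\hat v,D_h\hat v\rangle=-\int\hat v_y\,\hat G^h.
\]
We claim that $v_{iy}G_j^h\to v_{iy}G_j$ in $L^1(Q_T)$ for all $i,j$. Note that $N^2G_j^h$ converges in $L^1(Q_T)$ and that $\sqrt{J_0}\,G_j^h$ converges in $L^2(Q_T)$. We also have $h|G_j^h|\le C$, and, considering $t\le2h$ and $t>2h$ separately, $t|G_2^h|\le C$. With \eqref{U1} and \eqref{MON}, this yields
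\begin{align*}
|v_{2y}G_j^h|&\le C(J_0|G_2|+N^2)|G_j^h|,\\
|v_{1y}G_2^h|&\le C(J_0|G_1|+N^2)|G_2^h|+CN^2|G_1|,\\
|v_{1y}G_1^h|&\le g_1^2+J_1|G_1^h|^2+CN^2|G_1^h|\le g_1^2+C(g_1^2)^h+CN^2|G_1^h|.
\end{align*}
In the last line we used $J_1(t)\le C(J_1(s)+hN^2)$ for $s=\max\{t-h,0\}$, and then Jensen's inequality. The right sides converge in $L^1(Q_T)$, which proves the claim.

Integrating in time and letting $h\to0$, we get $\frac12\|\hat v(t)\|_\varrho^2+\iint_{Q_t}\hat v_y\hat G\le0$ for a.e.\ $t$. Now $v_{iy}=J_iG_i+P_i$ and
\[
(J_1G_1-J_2G_2)(G_1-G_2)=\hat g^2-\xi^2G_1G_2.
\]
Therefore
\begin{equation}\label{U2}
\frac12\|\hat v(t)\|_\varrho^2+\iint_{Q_t}\hat g^2\le\iint_{Q_t}\xi^2G_1G_2-\iint_{Q_t}\hat P\hat G.
\end{equation}

\emph{Step 2: estimates along particle paths.} Fix $\tau\le T$, and define
\begin{gather*}
Z=\|\hat\Phi\|_{L^\infty(Q_\tau)},\qquad X^2=\esssup_{t<\tau}\|\hat v\|_\varrho^2+\iint_{Q_\tau}\hat g^2,\\
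W(y)=\|\hat g(y,\cdot)\|_{L^2(0,\tau)}+ZN(y).
\end{gather*}
Thus $\|W\|_2\le X+CZ$. By \eqref{REPP}, $\sqrt{P_i(y,t)}$ is the norm in $\mathbb R\times L^2(0,t)$ of the pair
\[
\Big(e^{\beta\Phi_i(t)/2}\sqrt{P_0},\ \sqrt\beta\,e^{\beta(\Phi_i(t)-\Phi_i(\cdot))/2}g_i\Big).
\]
Similarly, by \eqref{REPJ}, $\sqrt{J_i(y,t)}$ is the norm of
\[
\Big(e^{\Phi_i(t)/2}\sqrt{J_0},\ e^{(\Phi_i(t)-\Phi_i(\cdot))/2}\sqrt{P_i}\Big).
\]
The triangle inequality and \eqref{U1} give, for $t\le\tau$,
\begin{equation}\label{U3}
|\sqrt{P_1}-\sqrt{P_2}|\le CW,\qquad|\hat P|\le CNW,\qquad|\xi|\le C\big(Z\sqrt{J_0}+\sqrt t\,W\big).
\end{equation}
Since $t|G_2|\le C$ and $\sqrt{J_0}\,G_j\in L^2(Q_T)$, it follows that
\begin{equation}\label{U4}
\iint_{Q_\tau}\xi^2|G_j||G_2|\le CZ^2+C\kappa(\tau)\|W\|_2^2\le C\big(Z^2+\kappa(\tau)X^2\big),\quad j=1,2.
\end{equation}

For the last term in \eqref{U2}, use $\hat G=\hat\Phi_t$ and
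\[
\hat P_t=\beta\big(g_1^2-g_2^2+G_1\hat P+P_2\hat\Phi_t\big).
\]
Two integrations by parts in time give, for a.e.\ $y$,
\begin{align*}
\int_0^t\hat P\hat Gds={}&\Big(\hat P\hat\Phi-\frac\beta2P_2\hat\Phi^2\Big)(t)-\beta\int_0^t\big(g_1^2-g_2^2+G_1\hat P\big)\hat\Phi\,ds\\
&+\frac\beta2\int_0^tP_{2t}\hat\Phi^2ds.
\end{align*}
We have $\int_0^T|P_{2t}|ds\le\beta\int_0^T(g_2^2+P_2|G_2|)ds\le CN^2$. By \eqref{U1}, \eqref{U3}, and $\kappa(T)<\infty$, each term on the right is bounded by $CZNW$. Hence
\begin{equation}\label{U5}
\Big|\iint_{Q_t}\hat P\hat G\Big|\le CZ(X+Z),\qquad t\le\tau.
\end{equation}

\emph{Step 3: conclusion.} By \eqref{U2}, \eqref{U4}, and \eqref{U5},
\[
X^2\le C\big(\kappa(\tau)X^2+ZX+Z^2\big).
\]
So $X\le CZ$ for small $\tau$. The identity $\sqrt{J_1}\,\hat G=\hat g-\xi G_2$ and \eqref{U4} then give $\iint_{Q_\tau}J_0\hat G^2\le CZ^2$. Consequently, $\int J_0\hat\Phi(t)^2\le C\tau Z^2$ for $t\le\tau$. Applying \eqref{SOBeps} to $\hat\Phi(t)$, we arrive at
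\[
Z^2\le2\varepsilon X^2+C_\varepsilon\tau Z^2\le(C\varepsilon+C_\varepsilon\tau)Z^2.
\]
Choose first $\varepsilon$ and then $\tau$ small. Then $Z=0$, so $G_1=G_2$ on $Q_\tau$. By \eqref{U3}, $P_1=P_2$ and $J_1=J_2$ there, and hence $v_1=v_2$.

Let $t_0$ be the supremum of the times up to which the solutions coincide, and suppose $t_0<T$. By continuity, $J$, $P$, and $\Phi$ agree at $t_0$. After a shift of time, both are finite-energy solutions with the data $(\varrho_0,J(t_0),v_0+\nabla\Phi(t_0),P(t_0))$. These data are admissible, because $J(t_0)>0$. The above argument applies again and contradicts the definition of $t_0$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm1}}]
\textbf{Existence.} Choose smooth positive $J_{0n}$ and $P_{0n}$ on $[0,L]$ which converge to $J_0$ and $P_0$ in $L^1$, and smooth positive $\varrho_{0n}$ which converge weakly$^*$ to $\varrho_0$. Choose $w_j\in C_c^\infty((0,L))$ with $w_j\to v_0$ in $L^2(\varrho_0)$. If $j(n)\to\infty$ slowly enough, the data with $v_{0n}=w_{j(n)}$ converge to the given data. Propositions \ref{PropLi} and \ref{PropComp} now give a global solution which satisfies (ii).

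\textbf{Uniqueness.} By \eqref{SMOOTH}, this solution has $tG\in L^\infty(Q_T)$. So Proposition \ref{PropUniq} applies, and (i) follows.

\textbf{Continuous dependence.} By uniqueness, the whole sequence converges in Proposition \ref{PropComp}. Let $d_n$ be admissible data converging to $d$, and fix $T$. For each $n$, choose data $d_n'$ as in Proposition \ref{PropLi} so close to $d_n$ that the two solutions differ by at most $1/n$ in the norms of (iii). We can also arrange that $d_n'\to d$, since the masses are bounded and $C([0,L])$ is separable. The solutions with data $d_n'$ converge to the solution with data $d$, and (iii) follows.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{thm2}\,(i)}]
Multiply $\varrho_{0n}$, $J_{0n}$, $v_{0n}$, and $P_{0n}$ by constants tending to $1$, so that all the approximate data have the given values $m_0,\ell_0,E_0$. Proposition \ref{PropDecay2} passes to the limit and gives
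\[
\|G+\bar\pi\|_\infty+\|\pi-\bar\pi\|_\infty\le Cte^{-\sigma t}\qquad\text{for a.e. }t\ge1.
\]
The same bound holds for $\omega=G+\pi=(\log J)_t$, and for $\|v\|_\infty\le\ell_0\|\omega\|_\infty$. With $J_\infty=J(1)\exp\int_1^\infty\omega\,dt$, it also holds for $\log(J/J_\infty)$. Finally, $J_0\le CJ$ for $t\le1$ by \eqref{MON} and \eqref{DRIFT}, and $J(1)\le CJ(t)$ for $t\ge1$ by the bound on $\omega$.
\end{proof}

\section{Appendix: optimality of the rate, i.e., proof of Theorem \ref{thm2}\,(ii)}

We take $J_0=\ell_0/L$, and recall that $k=\gamma\bar\pi$.

\textbf{Case 1: $\sigma=k$.} Choose data with the given mass and energy, such that $\varrho_0$ vanishes on $(0,L/2)$ and $P_0$ is not constant there. Then $G$ does not depend on $y$ on $(0,L/2)$. For a.e.\ pair $y_1,y_2$ in this interval, the second equation in \eqref{EQG} shows that $q=\pi(y_1,\cdot)-\pi(y_2,\cdot)$ satisfies
\[
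q'=\big((\beta-1)G-\pi(y_1,\cdot)-\pi(y_2,\cdot)\big)q.
\]
The coefficient is locally integrable on $[0,\infty)$. By part (i), it tends to $-k$ exponentially fast. Choosing the pair with $q(0)\ne0$, we get $2\|\pi-\bar\pi\|_\infty\ge|q|\ge ce^{-kt}$.

\textbf{Case 2: $\sigma=2/(m_0\ell_0)<k$.} Let $\varrho_0$ be the point mass $m_0$ at $L/2$, and let $v_0(L/2)=\varepsilon>0$ be small. Let $P_0$ be the constant for which the energy is $E_0$. Then $G$ does not depend on $y$ on either half of $(0,L)$. By the uniqueness for the Volterra system \eqref{REPJ}--\eqref{REPP}, neither do $J$ and $\pi$. Denote the values on the left and right halves by the subscripts $-$ and $+$, and put
\[
x(t)=\int_0^{L/2}Jdy,\qquad V(t)=v(L/2,t),\qquad q=\pi_--\pi_+.
\]
Then $\omega_-=V/x$, $\omega_+=-V/(\ell_0-x)$, and $m_0V'=G_+-G_-$. Thus
\begin{align*}
m_0V'&=q-\Big(\frac1x+\frac1{\ell_0-x}\Big)V,\\
q'&=\Big(\frac{\beta G_--\pi_-}x+\frac{\beta G_+-\pi_+}{\ell_0-x}\Big)V.
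\end{align*}
This is a linear system for $(V,q)$ with locally integrable coefficients and nonzero initial value, so $(V,q)$ never vanishes. By part (i), $x\to x_\infty\in(0,\ell_0)$, and the coefficient matrix converges exponentially fast to
\[
A=\begin{pmatrix}-\nu&1/m_0\\-km_0\nu&0\end{pmatrix},\qquad\nu=\frac1{m_0}\Big(\frac1{x_\infty}+\frac1{\ell_0-x_\infty}\Big).
\]

For $\varepsilon=0$ the solution is stationary, with $x=\ell_0/2$. By Theorem \ref{thm1}\,(iii) and the uniformity of the constant in part (i), $x_\infty\to\ell_0/2$ as $\varepsilon\to0$. Hence $\nu\to4/(m_0\ell_0)=2\sigma$. Fix $\varepsilon$ so small that $\nu<\min\{2\sigma',4k\}$.

The characteristic polynomial of $A$ is $\lambda^2+\nu\lambda+k\nu$. It has two distinct roots, both with real part $-\nu/2$. Therefore $\|e^{\pm tA}\|\le Ce^{\mp\nu t/2}$ for $t\ge0$. The vector $U=e^{-tA}(V,q)^{\mathsf T}$ then satisfies $|U'|\le Ce^{-ct}|U|$ for $t\ge1$, and so it stays away from zero. We conclude that
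\[
\|v\|_\infty+2\|\pi-\bar\pi\|_\infty\ge|V|+|q|\ge ce^{-\nu t/2}.
\]
Since $\nu/2<\sigma'$, this completes the proof. \qed

\end{document}
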